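\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{The non-fibered 5-dimensional geometries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Euc}{\mathbb{E}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\lie}{\mathfrak}
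\newcommand{\eps}{\varepsilon}
\newcommand{\vecspan}[1]{\operatorname{span}(#1)}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Geng's classification of the $5$-dimensional
Thurston geometries whose isotropy is irreducible or trivial.
The irreducible case comes down to Schur's lemma.
In the trivial case, a compact orbit in an exterior power shows that a unimodular
group is a maximal geometry exactly when it has no circle of automorphisms,
and the non-nilpotent groups are then read off from the characteristic
polynomial of one lattice element.
\end{abstract}

\tableofcontents

\section{Introduction}

Thurston's list of eight $3$-dimensional geometries \cite[Thm.~3.8.4]{thurston}
was extended to dimension $4$ by Filipkiewicz \cite{filipk}
and to dimension $5$ by Geng \cite{geng1,geng2,geng3}.
Each classification is organized by the action of the point stabilizer $G_p$
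on the tangent space of $M = G/G_p$.
The subject of \cite{geng2} is the two extreme cases, in which this action
is irreducible or trivial.

For irreducible isotropy, the proof in \cite{geng2} combines a list of the closed connected
subgroups of $\op{SO}(5)$, a theorem of Wolf \cite{wolf}, and the classifications of
symmetric spaces and compact simple groups.
For trivial isotropy, it starts from Filipkiewicz's reduction to solvable groups,
lists the possible nilradicals, and builds their extensions from outer derivations
and Lie algebra cohomology. The resulting groups are tested for lattices, and
maximality comes from a theorem of Gordon and Wilson \cite{gordonwilson}.
The groups with lattices can also be looked up in the work of Bock \cite{bock},
which goes through the table of $5$-dimensional solvable Lie algebras \cite{muba}.

The proof below uses none of these ingredients.
Apart from textbook Lie theory and Riemannian geometry, it quotes only the lattice theorems of
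Malcev, Mostow, and Borel (Thm.~\ref{thm:lattices}), all of which
\cite{geng2} uses too.

\begin{thm}[\textbf{The non-fibered geometries}, {\cite[Thm.~1.1]{geng2}}] \label{thm:main}
Suppose $M = G/G_p$ is a maximal model geometry of dimension $5$.
\begin{enumerate}[(i)]
\item If the isotropy is irreducible, then $M$ is $\Euc^5$, $S^5$, or $\Hyp^5$
    with its usual connected isometry group, or
    $\op{SL}(3,\R)/\op{SO}(3)$, or $\op{SU}(3)/\op{SO}(3)$.
    (Prop.~\ref{prop:irr_list})
\item If the isotropy is trivial, then $M \cong G$ is one of these
    simply-connected solvable groups. (Prop.~\ref{prop:nil} and \ref{prop:sol})
    \begin{enumerate}[(a)]
    \item $\R^3 \rtimes \{xyz=1\}^0$, the second factor being the group of
        positive diagonal matrices of determinant $1$.
    \item $\R^4 \rtimes_{e^{tA}} \R$, where the Jordan blocks of $A$ have
        characteristic polynomials
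        \[ \{x^2,\, x-1,\, x+1\}, \quad \{(x-1)^2,\, (x+1)^2\}, \quad
           \{x^3,\, x\}, \quad \text{or} \quad \{x^4\}; \]
        or where $A$ has four distinct real eigenvalues $a$, $b$, $c$, $-a-b-c$ and
        the characteristic polynomial of $e^{tA}$ lies in $\Z[x]$ for some $t \neq 0$.
        This \emph{diagonal family} is countably infinite.
    \item The two groups $\Nil^4 \rtimes \R$ given, for $\delta \in \{0,1\}$, by
        \[ [x_4,x_3] = x_2, \quad [x_4,x_2] = x_1, \quad
           [x_5,x_3] = x_1, \quad [x_5,x_4] = \delta x_3 . \]
    \item The groups $\R \times \Sol^4_1$ $(\delta = 0)$ and
        $(\R \times \Heis_3) \rtimes \R$ $(\delta = 1)$ given by
        \[ [x_3,x_2] = x_1, \quad [z,x_2] = x_2, \quad
           [z,x_3] = -x_3, \quad [z,y] = \delta x_1 . \]
    \end{enumerate}
\end{enumerate}
Conversely, each space on the list is a maximal model geometry.
(Prop.~\ref{prop:irr_converse}, \ref{prop:existence}, and \ref{prop:maximal})
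\end{thm}

\begin{rmk}
The statement in \cite{geng2} asks only that $a$, $b$, $c$ be distinct, and does not
exclude $t = 0$. The conditions above are those used in the body of that paper,
and the converse needs them: $(a,b,c) = (0,1,-1)$ gives the non-maximal $\Sol^3 \times \R^2$.
Once $t \neq 0$, no other group is affected. Indeed, if $a$, $b$, $c$ are distinct and
the fourth eigenvalue equals $a$, then $e^{ta}$ is the only repeated root of a monic
integer polynomial with constant term $1$. It is then rational, so $a = 0$ and $c = -b$.
\end{rmk}

Section \ref{sec:background} contains the definitions and the quoted theorems.
The two parts of Thm.~\ref{thm:main} are proved independently,
in Sections \ref{sec:irr} and \ref{sec:triv}.

\section{Background: geometries and lattices}
\label{sec:background}

\begin{defn}[\textbf{Geometries}, as in {\cite[Defn.~2.1]{geng2}}]
A \emph{geometry} $(M,G)$ consists of a connected, simply-connected manifold $M$
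and a connected Lie group $G$ acting smoothly, faithfully, and transitively on it with compact
stabilizers. It is a \emph{model} geometry if, for some $G$-invariant metric, $M$ is
locally isometric to a complete manifold of finite volume.
A geometry $(M,H)$ with $G \subsetneq H$ \emph{subsumes} $(M,G)$; if there is none,
$(M,G)$ is \emph{maximal}.
\end{defn}

Write $K = G_p$, and denote Lie algebras by the matching Gothic letters.
The following standard facts will be used freely.
Invariant metrics exist, and $G$ is closed in the isometry group of each.
The group $K$ is connected and acts faithfully on $T_pM = \lie{g}/\lie{k}$.
A subsuming geometry has stabilizers of larger dimension.
Finally, the pair $(\lie{g},\lie{k})$ determines the geometry, because $M$ is the quotient of
the universal cover of $G$ by the connected subgroup tangent to $\lie{k}$.

\begin{lemma} \label{lemma:model}
A maximal geometry $(M,G)$ is a model geometry if and only if
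$G$ has a lattice that acts freely on $M$.
\end{lemma}
\begin{proof}
Such a lattice $\Gamma$ gives the manifold $\Gamma \backslash M$.
Conversely, a complete finite-volume manifold locally isometric to $M$ is
$\Gamma \backslash M$ for a freely acting lattice $\Gamma \subset \op{Isom} M$
\cite[\S 3.4]{thurston}. The Lie group $\op{Isom} M$ is transitive with compact stabilizers,
so it has finitely many components, and by maximality its identity component is $G$.
Thus $\Gamma \cap G$ is a lattice in $G$.
\end{proof}

A Lie group with a lattice is unimodular \cite[Rmk.~1.9]{raghunathan}.
The other facts we need about lattices are these.

\begin{thm}[\textbf{Lattices}] \label{thm:lattices} ~
\begin{enumerate}[(i)]
\item (Malcev; see \cite[Thm.~2.12]{raghunathan}.)
    A simply-connected nilpotent group $N$ has a lattice if $\lie{n}$ has a basis with
    rational structure constants. If $\Delta \subset N$ is a lattice,
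    then the $\Z$-span of $\log \Delta$ is a lattice in the vector space $\lie{n}$,
    and its bases have rational structure constants.
\item (Mostow; see \cite[Ch.~III]{raghunathan}.)
    If $\Gamma$ is a lattice in a simply-connected solvable group $G$ with nilradical $N$,
    then $\Gamma \cap N$ is a lattice in $N$, and the image of $\Gamma$ is a lattice in $G/N$.
\item (Borel \cite[Thm.~A]{borel}.)
    Each simply-connected Riemannian symmetric space is the Riemannian universal cover
    of a compact manifold.
\end{enumerate}
\end{thm}

\section{Irreducible isotropy: symmetric spaces}
\label{sec:irr}

There are two possible stabilizers, and for each of them equivariance determines the
bracket of $\lie{g}$ up to one real number.\footnote{
    For $K = \op{SO}(3)$, the same one-parameter family appears in the work of
    Bobie\'nski and Nurowski on torsion-free $\op{SO}(3)$-structures \cite{bobienski}.
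}

\subsection{The candidates}

\begin{lemma} \label{lemma:stabilizers}
Let $K \subseteq \op{SO}(5)$ be closed, connected, and irreducible on $\lie{m} = \R^5$.
Then $K$ is $\op{SO}(5)$, or $\op{SO}(3)$ acting on traceless symmetric $3 \times 3$ matrices.
In both cases
\[ \op{Hom}_K(\Lambda^2 \lie{m}, \lie{m}) = 0 \qquad \text{and} \qquad
   \dim \op{Hom}_K(\Lambda^2 \lie{m}, \lie{k}) = 1 . \]
\end{lemma}
\begin{proof}
A central element of $\lie{k}$ is skew-symmetric of odd size, so its kernel is a nonzero
invariant subspace. Hence the center is zero, and $\lie{k}$ is semisimple of rank $1$ or $2$.

In rank $1$ we have $\lie{k} \cong \lie{so}_3$, which has only one irreducible real representation
of dimension $5$. By the Clebsch--Gordan formula, $\Lambda^2 \lie{m}$ is the sum of absolutely
irreducible representations of dimensions $3$ and $7$, the first being $\lie{k}$.

In rank $2$, the algebra $\lie{k}_\C$ is spanned by a Cartan subalgebra of $\lie{so}_5 \C$
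and the root spaces for a subset $R$ of $\{\pm e_1, \pm e_2, \pm e_1 \pm e_2\}$.
This $R$ spans the plane, and is closed under negation and under those sums that are roots.
The weights of $\lie{m}$ are $0, \pm e_1, \pm e_2$. The zero weight line is not invariant, so
$R$ contains a short root, say $e_1$. It also contains one of $e_2 - e_1$, $e_2$, $e_2 + e_1$,
and hence all three. So $K = \op{SO}(5)$, and $\Lambda^2 \lie{m} \cong \lie{k}$ is
absolutely irreducible of dimension $10$.

In both cases, Schur's lemma gives the last assertion.
\end{proof}

\begin{prop} \label{prop:irr_list}
The $5$-dimensional geometries with irreducible isotropy are the five in
Thm.~\ref{thm:main}(i) and the non-maximal $\R^5 \rtimes \op{SO}(3)/\op{SO}(3)$.
\end{prop}
\begin{proof}
Split $\lie{g} = \lie{k} \oplus \lie{m}$ invariantly under $K$.
Given $K$, the only unknown part of the bracket is the equivariant map
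$\beta: \Lambda^2 \lie{m} \to \lie{g}$. By Lemma \ref{lemma:stabilizers} it lies on the line
$\op{Hom}_K(\Lambda^2 \lie{m}, \lie{k})$. Rescaling $\lie{m}$ by $r$ multiplies $\beta$ by $r^2$,
so each $K$ allows at most three pairs $(\lie{g},\lie{k})$.

All three occur. The group $\R^5 \rtimes K$ has $\beta = 0$; it gives $\Euc^5$ or a geometry
subsumed by $\Euc^5$. The Cartan decomposition $\lie{k} \oplus \lie{m}$ of $\lie{so}_{5,1}$ or
$\lie{sl}_3 \R$ has $\beta \neq 0$, and gives $\Hyp^5$ or $\op{SL}(3,\R)/\op{SO}(3)$.
The compact form $\lie{k} \oplus i\lie{m}$ has the opposite $\beta$, and gives
$S^5$ or $\op{SU}(3)/\op{SO}(3)$.
\end{proof}

\subsection{Maximality and compact quotients}

\begin{prop} \label{prop:irr_converse}
The five spaces in Thm.~\ref{thm:main}(i) are maximal model geometries.
\end{prop}
\begin{proof}
They are symmetric spaces, so they are model geometries by Thm.~\ref{thm:lattices}(iii).
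The stabilizer $\op{SO}(5)$ cannot be enlarged. If one of the other two spaces were subsumed,
the new stabilizer would be $\op{SO}(5)$ by Lemma \ref{lemma:stabilizers},
and some $G$-invariant metric would have constant curvature. But every such metric has
curvature $R(u,v)w = -[[u,v],w]$ on $\lie{m}$ \cite[Thm.~IV.4.2]{helgason},
which vanishes on the plane of diagonal matrices without vanishing identically.
\end{proof}

\section{Trivial isotropy: groups without rotations}
\label{sec:triv}

If $K$ acts trivially on $T_pM$, then $K = \{1\}$. So in this section $M = G$ is a connected,
simply-connected Lie group acting on itself by left translations.

\paragraph{Roadmap.}
Section \ref{sec:criterion} turns maximality into a condition on $\op{Aut} \lie{g}$.
Sections \ref{sec:nil} and \ref{sec:sol} show that a $5$-dimensional group
that meets this condition and has a lattice is on the list.
With Lemma \ref{lemma:model}, this proves Thm.~\ref{thm:main}(ii).
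Sections \ref{sec:existence} and \ref{sec:maximal} prove the converse.

\subsection{Notation}

\begin{defn}
A real Lie algebra $\lie{g}$ is \emph{rotation-free} if $\op{Aut} \lie{g}$
has no nontrivial compact connected subgroup.
\end{defn}

The lower central series is $\lie{g}^1 = \lie{g}$, $\lie{g}^{i+1} = [\lie{g},\lie{g}^i]$.
Recall that $[\lie{g}^i,\lie{g}^j] \subseteq \lie{g}^{i+j}$ and that
$\lie{g}^2/\lie{g}^3$ is a quotient of $\Lambda^2(\lie{g}/\lie{g}^2)$.
For $\eps,\delta \in \{0,1\}$, define $5$-dimensional Lie algebras by the brackets below,
with unlisted brackets of basis vectors equal to zero.
\begin{align*}
\lie{u}_{\eps,\delta}&: & [x_4,x_3] &= x_2 & [x_4,x_2] &= x_1 &
    [x_5,x_3] &= \eps x_1 & [x_5,x_4] &= \delta x_3 \\
\lie{s}_{\eps,\delta}&: & [z,x_2] &= x_2 & [z,x_3] &= -x_3 &
    [x_3,x_2] &= \eps x_1 & [z,y] &= \delta x_1
\end{align*}
Those with $\eps = 1$ are (c) and (d) of Thm.~\ref{thm:main}(ii).
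Those with $\eps = 0$ have a $4$-dimensional abelian ideal, acted on by $x_4$ or $z$.
Thus $\lie{u}_{0,0}$, $\lie{u}_{0,1}$, and $\lie{s}_{0,1}$ are the entries
$\{x^3,x\}$, $\{x^4\}$, and $\{x^2,x-1,x+1\}$ of (b).

\subsection{A criterion for maximality}
\label{sec:criterion}

\begin{prop}[\textbf{Maximality in any dimension}] \label{prop:criterion}
Let $G$ be a connected, simply-connected, unimodular Lie group.
Then $G/\{1\}$ is maximal if and only if $\lie{g}$ is rotation-free.
\end{prop}

\begin{lemma} \label{lemma:real}
If $\lie{g}$ is rotation-free, then its derivations have only real eigenvalues,
and $\lie{g}$ is solvable.
\end{lemma}
\begin{proof}
The generalized eigenspaces $E_\lambda \subseteq \lie{g}_\C$ of a derivation satisfy
$[E_\lambda,E_\mu] \subseteq E_{\lambda+\mu}$ and $\overline{E_\lambda} = E_{\bar\lambda}$.
So multiplying each $E_\lambda$ by $e^{it \op{Im} \lambda}$ defines a one-parameter
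subgroup of $\op{Aut} \lie{g}$ with compact closure. It must be trivial, so every $\lambda$ is real.

In particular $\op{tr} (\ad x)^2 \geq 0$ for all $x$. The Killing form therefore induces an
inner product on $\lie{g}/\lie{r}$, where the ideal $\lie{r}$ is its kernel.
On this quotient each $\ad x$ is skew-symmetric with real eigenvalues, hence zero.
So $[\lie{g},\lie{g}] \subseteq \lie{r}$, and $\lie{g}$ is solvable by Cartan's criterion.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:criterion}]
If $T \subseteq \op{Aut} \lie{g} = \op{Aut} G$ is nontrivial, compact, and connected, then
$G \rtimes T/T$ subsumes $G/\{1\}$.

Now let $\lie{g}$ be rotation-free, and let $(G,H)$ be a geometry with $G \subseteq H$.
If $K \subset H$ is the stabilizer of the identity, then $H = GK = KG$ and
$\lie{h} = \lie{g} \oplus \lie{k}$ as vector spaces. We must show that $\lie{k} = 0$.

\paragraph{Step 1: $\lie{g}$ is its own normalizer in $\lie{h}$.}
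It is enough to consider $y \in \lie{k}$ normalizing $\lie{g}$.
The derivation $\ad y|_{\lie{g}}$ is the isotropy action of $y$ on
$\lie{g} \cong \lie{h}/\lie{k}$, so it is skew-symmetric for an invariant metric.
By Lemma \ref{lemma:real} it is zero. The isotropy action is faithful, so $y = 0$.

\paragraph{Step 2: Pass to a compact quotient of $\lie{h}$.}
Let $n = \dim G$, and let $w$ span the line $\Lambda^n \lie{g} \subseteq \Lambda^n \lie{h}$.
Unimodularity says that $G$ fixes $w$. Hence the orbit $Hw = Kw$ is compact.
On the span $W$ of this orbit, $H$ therefore acts as a bounded group
and preserves an inner product. Let $\rho: \lie{h} \to \lie{so}(W)$ be the derivative of this action.
Elements of $\ker \rho$ annihilate $w$, so they normalize $\lie{g}$.
By Step 1, $\ker \rho \subseteq \lie{g}$.

\paragraph{Step 3: Conjugate $\lie{k}$ into $\lie{g}$, one element at a time.}
Being a solvable subalgebra of $\lie{so}(W)$, the algebra $\rho(\lie{g})$ is abelian.
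If $\rho(x)$ commutes with it, then $[x,\lie{g}] \subseteq \ker \rho \subseteq \lie{g}$,
so $x \in \lie{g}$ by Step 1. Thus $\rho(\lie{g})$ is maximal abelian in the compact
Lie algebra $\rho(\lie{h})$. In a compact Lie algebra, all maximal abelian subalgebras are
conjugate by inner automorphisms \cite[Thm.~4.34]{knapp}; here these are induced by $H$.

So for each $y \in \lie{k}$, some $h \in H$ has $\rho(\Ad(h)y) \in \rho(\lie{g})$,
and then $\Ad(h)y \in \lie{g}$ by Step 2. Writing $h = gk$ with $g \in G$ and $k \in K$ gives
$\Ad(k)y \in \lie{g} \cap \lie{k} = 0$. Hence $y = 0$.
\end{proof}

\begin{rmk}
The content of this subsection is known; only the short argument is offered as new.
Solvability of maximal model geometries with trivial isotropy is due to
Filipkiewicz \cite[Prop.~6.1.3]{filipk}. Given Lemma \ref{lemma:real}, the ``if'' direction
also follows from \cite[Thm.~4.3]{gordonwilson}, which belongs to the theory of
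modifications of solvable groups (see \cite{jablonski} for an account).
Step 2 borrows an idea from the Borel density theorem \cite{furstenberg},
with a compact orbit in place of an invariant measure.
\end{rmk}

\subsection{The nilpotent groups}
\label{sec:nil}

The nilpotent Lie algebras of dimension $5$ are classical \cite{dixmier},
but the four we need are quickly found directly.

\begin{prop} \label{prop:nil}
A rotation-free nilpotent Lie algebra $\lie{g}$ of dimension $5$ is one of the $\lie{u}_{\eps,\delta}$.
\end{prop}
\begin{proof}
Since $\Lambda^2(\lie{g}/\lie{g}^2)$ surjects onto $\lie{g}^2/\lie{g}^3$, we have
$\dim \lie{g}^2 \leq 3$, and equality forces $\dim \lie{g}^3 = 2$.
So there are three cases.

\paragraph{Case 1: $\lie{g}^3 = 0$ does not occur.}
Here $\dim \lie{g}^2 \leq 2$, and the bracket is a surjection $\Lambda^2 U \to \lie{g}^2$
for a complement $U$ of $\lie{g}^2$.
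If $\dim \lie{g}^2 \leq 1$, this is an alternating form on $U$. Some plane in $U$ is an
orthogonal direct summand for the form, and its rotations give automorphisms of $\lie{g}$.
If $\dim \lie{g}^2 = 2$, then $\dim U = 3$, so the kernel of the surjection is spanned by
some $u \wedge v$. Rotating $\vecspan{u,v}$ while fixing a third basis vector of $U$
preserves this kernel, and again gives a circle of automorphisms.

\paragraph{Case 2: $\lie{g}^3 \neq 0$ and $\dim \lie{g}^2 = 2$.}
Now $\lie{g}^3$ is a line and $\lie{g}^4 = 0$. The centralizer $\lie{c}$ of $\lie{g}^2$ is the kernel of
the nonzero map $\lie{g} \to \op{Hom}(\lie{g}^2/\lie{g}^3,\lie{g}^3) \cong \R$,
so it is a hyperplane; it contains $\lie{g}^2$. Choose $x_4 \notin \lie{c}$.
The kernel of $\ad x_4$ on $\lie{g}^2$ is $\lie{g}^3$, and for $u,v \in \lie{c}$,
\[ [x_4,[u,v]] = [[x_4,u],v] + [u,[x_4,v]] = 0 . \]
Hence $[\lie{c},\lie{c}] \subseteq \lie{g}^3$. So there is $x_3 \in \lie{c}$ with
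$x_2 = [x_4,x_3] \notin \lie{g}^3$, and then $x_1 = [x_4,x_2]$ spans $\lie{g}^3$.
Since $\ad x_4$ maps $\vecspan{x_2,x_3}$ onto $\lie{g}^2$, we can complete $x_1,x_2,x_3$
to a basis of $\lie{c}$ by a vector $x_5$ commuting with $x_4$.
The one remaining bracket is $[x_5,x_3] = \eps x_1$.
Rescaling $x_5$ makes $\eps \in \{0,1\}$, and $\lie{g} \cong \lie{u}_{\eps,0}$.

\paragraph{Case 3: $\dim \lie{g}^2 = 3$.}
Let $x_4,x_5$ span a complement of $\lie{g}^2$. Then $x_3 = [x_5,x_4]$ spans
$\lie{g}^2/\lie{g}^3$, and $[x_4,x_3]$ and $[x_5,x_3]$ span $\lie{g}^3/\lie{g}^4$.
If $\lie{g}^4 = 0$, these two brackets are a basis of the central ideal $\lie{g}^3$.
Rotating this pair and the pair $x_4,x_5$ through equal angles, while fixing $x_3$,
would be an automorphism.

So $\lie{g}^3/\lie{g}^4$ and $\lie{g}^4$ are lines, and $\lie{g}^5 = 0$.
Changing the basis $x_4,x_5$ only rescales $x_3$, so we may assume $[x_5,x_3] \in \lie{g}^4$.
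Then $x_2 = [x_4,x_3]$ spans $\lie{g}^3/\lie{g}^4$. We have $[x_3,x_2] \in \lie{g}^5 = 0$ and
\[ [x_5,x_2] = [x_3,x_3] + [x_4,[x_5,x_3]] = 0 , \]
so $x_1 = [x_4,x_2]$ spans $\lie{g}^4$. Write $[x_5,x_3] = \eps x_1$.
Multiplying $x_5$ by $r$ multiplies each of $x_3$, $x_2$, $x_1$, and $\eps$ by $r$.
So we can make $\eps \in \{0,1\}$, and $\lie{g} \cong \lie{u}_{\eps,1}$.
\end{proof}

\subsection{The non-nilpotent groups}
\label{sec:sol}

\begin{prop} \label{prop:sol}
Suppose $G$ has a lattice $\Gamma$, and $\lie{g}$ is $5$-dimensional, rotation-free,
and not nilpotent. Then $G$ is listed in (a), (b), or (d) of Thm.~\ref{thm:main}(ii).
\end{prop}

By Lemma \ref{lemma:real} and Lie's theorem, $\ad \lie{g}$ is triangular in some basis
of $\lie{g}_\C$, and its diagonal entries are real linear forms on $\lie{g}$, called the \emph{roots}.
Their common kernel is the nilradical $\lie{n}$, which contains $\lie{g}^2$ and has dimension
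at most $4$. Their sum is zero, since $G$ is unimodular.

The image of $\Gamma$ in $G/N = \lie{g}/\lie{n}$ is a lattice (Thm.~\ref{thm:lattices}(ii)),
so finitely many hyperplanes cannot cover it. We may thus fix $\gamma \in \Gamma$ and
$z \in \lie{g}$ such that $\gamma \in \exp(z)N$ and no nonzero root vanishes at $z$. Write
\[ \lie{g} = \lie{g}_0 \oplus V , \]
where $\lie{g}_0$ is the generalized null space of $\ad z$, and $V$ is the sum of the other
generalized eigenspaces. Then $\lie{g}_0$ is a subalgebra, $[\lie{g}_0,V] \subseteq V$, and
$\dim V$ is the number of nonzero roots, counted with multiplicity.
Also $V = [z,V] \subseteq \lie{n}$, so $\lie{n} = \lie{n}_0 \oplus V$ with
$\lie{n}_0 = \lie{n} \cap \lie{g}_0$.

The next lemma applies to $\gamma$ the usual integrality test for lattices,
which \cite{bock} and \cite{geng2} apply to the candidate groups one by one.

\begin{lemma} \label{lemma:integral} ~
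\begin{enumerate}[(i)]
\item The characteristic polynomial $p$ of $e^{\ad z}$ on $V$ lies in $\Z[x]$
    and has no rational root.
\item $[\lie{n},\lie{n}] \subseteq \lie{n}_0$. In particular, $[\lie{n}_0,V] = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Thm.~\ref{thm:lattices}(i--ii), the $\Z$-span of $\log(\Gamma \cap N)$ is a lattice in
$\lie{n}$ for which every $\lie{n}^i$ is a rational subspace. It is preserved by $\Ad \gamma^{\pm 1}$.
Since $N$ acts trivially on $\lie{n}^i/\lie{n}^{i+1}$, the maps $\Ad \gamma$ and $e^{\ad z}$
agree there. So $e^{\ad z}$ acts on each $\lie{n}^i/\lie{n}^{i+1}$ by an integer matrix
of determinant $\pm 1$.

The product of the characteristic polynomials of these matrices is $(x-1)^{\dim \lie{n}_0} p(x)$.
Hence $p$ is monic and integral with constant term $\pm 1$.
Its roots are positive and different from $1$, which proves (i).

For $i \geq 2$, the quotient $\lie{n}^i/\lie{n}^{i+1}$ has dimension at most $1$.
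This is clear if $\dim \lie{n}^2 \leq 1$. Otherwise $\dim \lie{n}/\lie{n}^2 \leq 2$, and the surjection
$\Lambda^2(\lie{n}/\lie{n}^2) \to \lie{n}^2/\lie{n}^3 \neq 0$ forces the successive quotients
to have dimensions $2,1,1$. So $e^{\ad z} = 1$ on $\lie{n}^i/\lie{n}^{i+1}$ for $i \geq 2$.
Thus $\ad z$ is nilpotent on $\lie{n}^2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:sol}]
By Lemma \ref{lemma:integral}(i), $\dim V$ is $2$, $3$, or $4$.

\paragraph{Case 1: $\dim V = 2$.}
The nonzero roots are some $\lambda$ and $-\lambda$, so $\lie{n} = \ker \lambda$ has dimension $4$.
The nilpotent algebra $\lie{n}_0$ has dimension $2$, so it is abelian; and it commutes with $V$.
Rescale $z$ and choose a basis of $V$ so that $[z,x_2] = x_2$ and $[z,x_3] = -x_3$.
The map $\ad z$ is nilpotent on $\lie{n}_0$ and kills $[x_3,x_2] \in \lie{n}_0$.
Let $x_1$ be $[x_3,x_2]$ if this is nonzero, and otherwise any nonzero vector of $\lie{n}_0$
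killed by $\ad z$. A suitably scaled second basis vector $y$ of $\lie{n}_0$ has $[z,y] = 0$ or $x_1$.
So $\lie{g} \cong \lie{s}_{\eps,\delta}$.
The algebra $\lie{s}_{0,0}$ admits rotations of $\vecspan{x_1,y}$, and the other three are listed.

\paragraph{Case 2: $\dim V = 3$.}
The cubic $p$ is irreducible, so $\ad z$ has three distinct eigenvalues on $V$.
They are nonzero with sum zero, so no two of them have sum zero.
Since $[V,V] \subseteq \lie{n}_0$, it follows that $V$ is abelian.
Write $\lie{g}_0 = \vecspan{z,y}$. As $\ad z$ is nilpotent on $\lie{g}_0$, we have
$[z,y] \in \R z \cap \lie{n} = 0$.
So $\lie{g}_0$ is abelian, and it acts on $V$ by traceless matrices that are diagonal
in an eigenbasis of $\ad z$.

If this action is faithful, $G$ is the group (a). Otherwise we can choose $y$ to act trivially.
Then $V \oplus \R y$ is an abelian ideal on which $e^{\ad z}$ has characteristic polynomial
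$(x-1)p(x)$, and $G$ belongs to the diagonal family.

\paragraph{Case 3: $\dim V = 4$.}
Here $\lie{n}_0 = 0$, so $\lie{n} = V$ is abelian.
If $p$ has distinct roots, $G$ belongs to the diagonal family.
Otherwise $p$, having no rational root, is the square of an irreducible quadratic.
The eigenvalues of $\ad z$ on $V$ are then $1,1,-1,-1$ after rescaling $z$.
If $\ad z$ were scalar on either generalized eigenspace, the rotations of that plane would give
automorphisms. So the Jordan blocks are $\{(x-1)^2,(x+1)^2\}$.
\end{proof}

\subsection{Existence of lattices}
\label{sec:existence}

The polynomials $x^2-3x+1$ and $x^3-3x+1$ below, and the two units of the cubic field,
are the ones chosen in \cite{geng2}.

\begin{prop} \label{prop:existence}
Every group in Thm.~\ref{thm:main}(ii) has a lattice,
and the diagonal family has countably infinitely many isomorphism types.
\end{prop}
\begin{proof}
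Thm.~\ref{thm:lattices}(i) covers the algebras $\lie{u}_{\eps,\delta}$.
Each remaining group has the form $N \rtimes \R^k$, so we need a lattice in $N$
that is preserved by a lattice in $\R^k$. Define $\tau > 0$ by $e^\tau + e^{-\tau} = 3$.

\paragraph{Case 1: The group (a).}
The irreducible cubic $f(x) = x^3-3x+1$ has one root in each of $(-2,-1)$, $(0,1)$, and $(1,2)$.
The corresponding embeddings make $\Z[\alpha] = \Z[x]/(f)$ a lattice in $\R^3$.
Since $f(0) = 1$ and $f(1) = -1$, both $\alpha$ and $1-\alpha$ are units.
Their squares preserve the lattice and act by positive diagonal matrices of determinant $1$.
The logarithms of these matrices have signs $(+,-,+)$ and $(+,-,-)$,
so they are independent and generate a lattice in $\R^2$.

\paragraph{Case 2: The non-nilpotent groups in (b).}
Each $A$ has one Jordan block per eigenvalue, and so does $e^{tA}$ for $t \neq 0$.
Hence $e^{tA}$ is conjugate to the companion matrix of its characteristic polynomial,
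which lies in $\op{SL}(4,\Z)$ when the polynomial is integral.
For the diagonal family a suitable $t$ is given. For the other two groups, $t = \tau$ yields
$(x-1)^2(x^2-3x+1)$ and $(x^2-3x+1)^2$.

\paragraph{Case 3: The groups (d).}
Identify $N$ with $\vecspan{y,x_1,x_2,x_3}$ under the product $X + Y + \frac12[X,Y]$.
As in Case 2, $e^{\tau \ad z}$ preserves a lattice $\Z u + \Z v$ in $\vecspan{x_2,x_3}$.
Write $\frac12[u,v] = r x_1$, where $r \neq 0$.
The $\Z$-span of $u$, $v$, $r x_1$, and $(r/\tau) y$ is closed under the product,
so it is a lattice in $N$. It is preserved by $e^{\tau \ad z}$, which fixes $x_1$ and
adds $\delta r x_1$ to $(r/\tau) y$.

\paragraph{Final step: Count the diagonal family.}
Each member is determined by an integer polynomial, so the family is countable.
The eigenvalues of $A$ are the values of the roots, so up to a common factor they are
isomorphism invariants. For the polynomials $(x^2-3x+1)(x^2-mx+1)$ with $m \geq 4$, the ratio
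of the largest to the smallest absolute value of an eigenvalue of $A$ strictly increases with $m$.
So the family is infinite.
\end{proof}

\subsection{Maximality of the listed groups}
\label{sec:maximal}

\begin{prop} \label{prop:maximal}
Every group in Thm.~\ref{thm:main}(ii) is a maximal model geometry.
\end{prop}
\begin{proof}
These groups have lattices, so they are unimodular. By Prop.~\ref{prop:criterion} and
Lemma \ref{lemma:model}, it remains to show that a compact connected
$T \subseteq \op{Aut} \lie{g}$ is trivial.
Such a group acts completely reducibly, and acts trivially on each $1$-dimensional subquotient.
So, as in \cite{geng2}, we look for invariant flags.

\paragraph{Case 1: $\lie{g} = \lie{u}_{\eps,\delta}$.}
Let $\lie{c} = \{x \mid [x,\lie{g}^2] \subseteq \lie{g}^4\} = \vecspan{x_1,x_2,x_3,x_5}$.
Every automorphism preserves the following subspaces of dimensions $1$, $2$, $3$, and $4$.
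\begin{align*}
\delta = 0&: \quad \lie{g}^3 \subset \lie{g}^2 \subset
    \{x \mid [x,\lie{g}] \subseteq \lie{g}^3\} \subset \lie{c} &
\delta = 1&: \quad \lie{g}^4 \subset \lie{g}^3 \subset \lie{g}^2 \subset \lie{c}
\end{align*}

\paragraph{Case 2: $\lie{g}$ is not nilpotent.}
The nilradical $\lie{n}$ is $\R^3$ in (a), $\R^4$ in (b), and $\vecspan{y,x_1,x_2,x_3}$ in (d).
The connected group $T$ permutes the finitely many roots, so it fixes each one
and acts trivially on $\lie{g}/\lie{n}$.

In every case, some $z \in \lie{g}$ acts on $\lie{n}/\lie{n}^2$ with real eigenvalues and
one Jordan block per eigenvalue: in (b) it acts by $A$, and in (a) and (d) the eigenvalues
can be taken to be $0,1,-1$. This operator depends only on $z + \lie{n}$, so it commutes with $T$.
The kernels of suitable polynomials in it form a complete flag in $\lie{n}/\lie{n}^2$,
so $T$ acts trivially there. Finally $\dim \lie{n}^2 \leq 1$, so $T$ is trivial.
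\end{proof}

\end{document}
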